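\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Corollary \ref{pfaff}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\fF}{\mathfrak{F}}\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}\newcommand{\La}{{\textstyle\bigwedge}}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Hom}{\operatorname{Hom}}
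\newcommand{\RHom}{\operatorname{RHom}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Grass}}\newcommand{\pol}{\operatorname{pol}}

\title{Derived categories of isotropic Grassmann bundles:\\
degenerate forms and arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{\emph{Abstract.}}
C.~B\"ohning decomposed the derived category of a smooth complex quadric
bundle with spin structure, and found generators for the derived categories
of symplectic Grassmannians. We prove one theorem that strengthens both
results. Let $q$ be a quadratic or alternating form on a vector bundle over a
regular scheme. The form may degenerate, and there is no restriction on the
characteristic. Whenever the scheme of isotropic $k$-planes has the expected
codimension, we decompose its derived category completely into categories of
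equivariant Clifford modules that do not depend on $k$, with closed formulas
for the multiplicities. Section 3 translates the problem into one on Clifford
modules, and section 4 solves it by a stratification. Section 5 describes the
components. It also shows that the complex symplectic Grassmannian of
isotropic $2$-planes has a complete strong exceptional sequence graded by the
dimensions of the Schubert varieties.}

\tableofcontents

\section{Introduction}

Kapranov described the derived categories of Grassmannians and quadrics in
\cite{Ka1}, and Orlov treated Grassmann bundles in \cite{Or}. B\"ohning
\cite{Boe} took up the corresponding questions for isotropic subspaces. His
theorem 3.2.7 gives a semiorthogonal decomposition for a smooth complex
quadric bundle, assuming a spin structure and the vanishing of
$H^1(-;\mathbb Z/2)$ of the base. His theorems 3.3.3 and 3.4.1 give generating
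sets for the symplectic Grassmannians and for one orthogonal Grassmannian.

For nondegenerate forms, complete exceptional sequences are now known:
see Kuznetsov--Polishchuk \cite{KP}, Guseva--Novikov \cite{GN}, and, for all
$G/P$ over $\mathbb Z$, Samokhin--van der Kallen \cite{SvdK}. The literature
on degenerating forms is more limited. Kuznetsov \cite{Ku1} decomposed the
derived category of a flat quadric fibration, and
Auel--Bernardara--Bolognesi \cite{ABB} extended this to arbitrary fields.
Lines on quadric surfaces are the subject of \cite{Ku3}. The work closest to
ours is that of Shah \cite{Sh}. For complex quadratic forms of rank everywhere
at least $2k-1$, he embeds the derived category of the even Clifford algebra
into that of the scheme of isotropic $k$-planes. For $k=2$ he obtains a
decomposition up to a residual category, which he computes for smooth
fibrations. This suggests three problems.
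\begin{itemize}
\item[\textbf{P 1.}] Find all components, for all $k$, with singular fibres allowed.
\item[\textbf{P 2.}] Do this for alternating as well as quadratic forms.
\item[\textbf{P 3.}] Do it in positive and mixed characteristic, including the prime $2$.
\end{itemize}

To state the answer, let $S$ be a regular separated noetherian scheme of finite
dimension, $V$ a vector bundle of rank $N$ on $S$, and $q$ a form on $V$ with
values in a line bundle $\cL$. Put $\eps=1$ if $q$ is quadratic and $\eps=-1$
if it is alternating, and write $M^{[2]}$ for $\Sym^2M$ resp.\ $\La^2M$. Let
$1\le k\le N$, with $k<N$ if $\eps=1$. The scheme $Z_k\subset\Gr(k,V)$ of
isotropic $k$-planes is the zero scheme of the section $q|_{\cU}$ of
$(\cU^\vee)^{[2]}\otimes\cL$, where $\cU$ is the tautological subbundle.
Our only assumption is
\begin{quote}
(A)\quad the section $q|_{\cU}$ is regular, i.e.\ $Z_k$ has the expected codimension.
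\end{quote}
In particular $Z_k$ may be singular and need not be flat over $S$. Define
integers $e(j,n)$ by
\[
\sum_j e(j,n)\,y^j=(1+2y)^{\lfloor n/2\rfloor}(1+y)^{n-2\lfloor n/2\rfloor}.
\]
Thus $e(j,2n)=2^j\binom nj$. In definition \ref{defC} we attach to $q$
categories $\cC_0,\cC_1,\dots$. Roughly, $\cC_t$ consists of the modules over
the Clifford algebra of $V\otimes\cO^t$ that are equivariant for
$\mathrm O_t$ resp.\ $\mathrm{Sp}_t$ and have weights bounded by
\[
w_t:=\lfloor (N+1+\eps-t)/2\rfloor .
\]

\begin{introA}
Assume {\rm(A)}. Then $D^b(Z_k)$ has an $S$-linear semiorthogonal decomposition
consisting of $e(k-t,\,N-t-1-\eps)$ copies of $\cC_t$ for each $0\le t\le k$,
where $t$ is even if $q$ is alternating.
\end{introA}

This answers \textbf{P 1}--\textbf{P 3}. One has $\cC_0=D^b(S)$. For a nowhere
vanishing quadratic form, $\cC_1$ is the derived category of the even Clifford
algebra. For $t\ge2$, the category $\cC_t$ is supported where $q$ has rank at
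most $2w_t$ (proposition \ref{first}). So for quadratic forms and $k=1$ we
recover the components found by B\"ohning and Kuznetsov. For a symplectic
space, the generators of \cite[thm.~3.3.3]{Boe} are replaced by an exceptional
sequence of the minimal length $2^k\binom{N/2}k$, and the $22$ generators of
\cite[thm.~3.4.1]{Boe} are replaced by $4+4$ exceptional objects. The following
case shows the effect of degeneration.

\begin{introB}
Let $S$ be connected, $N=2n$ and $2\le k\le n$. Let $q$ be alternating,
generically nondegenerate and everywhere of corank at most $2$, with Pfaffian
divisor $D\subset S$. Then $D^b(Z_k)$ has a semiorthogonal decomposition into
$2^k\binom nk$ copies of $D^b(S)$ and $2^{k-2}\binom{n-1}{k-2}$ copies of $D^b(D)$.
\end{introB}

For example, one may take $S=\operatorname{Spec}\mathbb Z_p$. Over $\mathbb C$,
with $\cL$ trivial and rank loci of the expected codimension, theorem
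\ref{covariants} identifies each $\cC_t$, $t\ge 2$, with the derived category
of an explicit algebra of covariants. For alternating forms these algebras are
the noncommutative resolutions of Pfaffian loci of \v Spenko and Van den Bergh
\cite{SV1}. The main theorem is then an isotropic counterpart of the Quot
formula conjectured by Jiang and proved by Toda \cite{To}.

The motivation of \cite{Boe} was Catanese's conjecture, which relates strong
exceptional sequences to the Bruhat order. We do not settle it. Theorem
\ref{lines} proves a graded form of it for symplectic Grassmannians of
isotropic $2$-planes, which include the case left unfinished in
\cite[ex.~3.3.8]{Boe}.

Several ideas come from earlier work. Section 3 extends the Koszul duality of
\cite{Ka2} and \cite{Ku1} to $k>1$. The weight estimates are those of Teleman
\cite{Te} and Halpern-Leistner \cite{HL}. Sam and Snowden \cite{SS} decompose
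categories of equivariant modules by rank strata, and the induction in
subsection 4.3 is a Clifford analogue of that in \cite{SV2}. Further credits
are given in section 5.

\section{Notation and tools}

This section defines the components and collects what we need about
representations. All tools are valid over $\mathbb Z$.

\subsection{Clifford algebras over spaces of forms}

We write $D^b$ for bounded derived categories of coherent modules. Restrictions
of complexes are derived, and the \emph{weights} of a complex are those of its
cohomology. Group cohomology $R\Gamma$ is taken relative to $S$. As is now
customary, and unlike in \cite{Boe}, admissibility is not part of the
definition of a semiorthogonal decomposition; it is automatic for smooth
projective varieties.

For $E=\cO_S^k$ with basis $e_1,\dots,e_k$ put
\[
\cS_E=\Sym(E^{[2]}\otimes\cL),\qquad F_E=\operatorname{Spec}_S\cS_E,\qquad
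\fF_k=[F_E/\GL(E)].
\]
The points of $F_E$ are the symmetric resp.\ alternating bilinear forms $b$ on
$E$ with values in $\cL^{-1}$. Let $F_E^\circ\subset F_E$ and
$\fN_k\subset\fF_k$ be the loci of nondegenerate forms. The bundle
$V\otimes E$ on $F_E$ carries the quadratic form $q\otimes b$. Its polar form
is the product of the bilinear form of $q$ with $b$, and its value on
$v\otimes e$ is $q(v)b(e,e)$ resp.\ $0$. Let $A=A_E$ be its Clifford algebra.
This is an equivariant $\cS_E$-algebra, locally free of finite rank. For a
complex $M$ of $\cS_E$-modules, let $\overline M=M\otimes^L_{\cS_E}\cO_S$. It is
computed by the Koszul complex $M\otimes\La(E^{[2]}\otimes\cL)$. Note that
$\overline A=\La(V\otimes E)$.

For $s\ge2$, the forms in $F^\circ_{\cO^s}$ fixed by the cocharacter
$(1,0,\dots,0,-1)$ are the orthogonal sums of a hyperbolic plane
$\langle e_1,e_s\rangle$ and a nondegenerate form of rank $s-2$. This gives a map
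$B\mathbb G_m\times\fN_{s-2}\to\fN_s$, which we call the \emph{hyperbolic locus}.
The \emph{hyperbolic weights} of a complex on $\fN_s$ are the
$\mathbb G_m$-weights of its restriction to this locus. Interchanging the two
isotropic lines shows that they are symmetric about $0$.

\begin{definition}\label{defC}
For $s\ge 2$, let $\cC(s,w)\subset D^b(\fN_s,A)$ be the full subcategory of
complexes with hyperbolic weights in $[-w,w]$. For $s\le1$, let
$\cC(s,w)=D^b(\fN_s,A)$. Put $\cC_t=\cC(t,w_t)$.
\end{definition}

If $\eps=-1$ and $s$ is odd, then $\fN_s$ is empty and $\cC(s,w)=0$.

\subsection{Polynomial representations}

A representation of $\GL(E)$ is \emph{polynomial} if its weights have
nonnegative coordinates. Let $E'$ be a second copy of $E$. For a bounded below
complex $M$ of quasi-coherent representations put
\[
\pol M=R\Gamma\bigl(\GL(E'),\,M(E')\otimes\Sym(E\otimes E'^\vee)\bigr).
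\]
This is represented by a complex of polynomial representations of $\GL(E)$.
The symmetric algebra is the ring of functions on $\Hom(E,E')$, and restriction
to the isomorphisms gives a map $\pol M\to M$. We use the following fact.
\begin{quote}
(P)\quad If $M$ is polynomial, then $\pol M\to M$ is a quasi-isomorphism.
\end{quote}
Indeed, the duals of the $\Sym^d(E\otimes E'^\vee)$ are projective over the
Schur algebra and represent evaluation, and Ext groups over the Schur algebra
agree with those over $\GL_k$ (\cite{Do}, \cite[II.A]{Ja}).

If $M$ is a complex of $A$-modules then so is $\pol M$, since a map
$f:E\to E'$ induces a map of the Clifford algebras of $f^*b$ and $b$.

\begin{lemma}\label{adj}
Let $M_0\in D^b(\fF_k,A)$ have polynomial cohomology.
\begin{itemize}
\item[(a)] $M_0$ is represented by a bounded complex of polynomial $A$-modules
that are flat over $\cS_E$.
\item[(b)] $\RHom_A(M_0,\pol M)\simeq\RHom_A(M_0,M)$ for every bounded below $M$.
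\end{itemize}
\end{lemma}

\begin{proof}
By (P), a truncation of $\pol M_0$ represents $M_0$. Resolve it by sums of
modules $A\otimes G$ with $G$ polynomial and locally free of finite rank over
$S$. As $F_E$ is regular of finite dimension, truncation gives (a). For (b) we
may assume $M_0=A\otimes G$. Taking the cohomology of $\GL(E)$ first and
applying (P) to the duals, we get
$R\Gamma(\GL(E),G^\vee\otimes\pol M)\simeq R\Gamma(\GL(E'),G^\vee\otimes M)$.
\end{proof}

\begin{lemma}\label{extreme}
Let $M\ne0$ be an object of $D^b(\fF_k)$, $k\ge1$. The least first coordinate
of a weight is the same for $M$ and $\overline M$. If $M$ has finitely many
weights, the greatest first coordinate for $\overline M$ exceeds that for $M$
by $k+\eps$.
\end{lemma}

\begin{proof}
Let $E_1=\langle e_2,\dots,e_k\rangle$. The first coordinates of the weights of
$\La(E^{[2]})$ range from $0$ to $k+\eps$. In each extreme case, the
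corresponding part of the Koszul complex of $M$ is, up to shift and twist, the
Koszul complex over $\cS_{E_1}$ of the extreme part of $M$. This is nonzero by
the graded Nakayama lemma.
\end{proof}

We also need the characteristic free form of Kapranov's theorem.

\begin{theorem}[\cite{BLV}, \cite{Ef}]\label{kap}
Over a field, consider for each $d$ the bounded complexes of finite dimensional
representations of $\GL_k$ whose weights lie in $[0,N-k]^k$ and have sum $d$.
The functor $G\mapsto G(\cU^\vee)$ from this subcategory of the derived
category to $D^b(\Gr(k,N))$ is fully faithful. The images, ordered by $d$, are
semiorthogonal.
\end{theorem}

\subsection{A weight estimate}

Let $\Gamma$ be a smooth affine group with a cocharacter $\lambda$ such that
$\Gamma=\Gamma_0\ltimes\Gamma_+$, where $\Gamma_0$ is the centralizer of
$\lambda$ and $\Gamma_+$ is unipotent with Lie algebra of positive weights. Let
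$Y$ be a $\Gamma$-scheme, smooth and affine over $S$, whose functions have
$\lambda$-weights $\le0$, and let $Y_0$ be the fixed locus of $\lambda$. For
$M\in D^b([Y/\Gamma])$ write $M|_0$ for the restriction to $Y_0$, and
$M|_{0,a}$ for its summand of weight $a$.

\begin{lemma}\label{weight}
\begin{itemize}
\item[(a)] If a $\Gamma$-module $M$ has weights $\le0$, then
$R\Gamma(\Gamma,M)=R\Gamma(\Gamma_0,M_0)$. In particular this vanishes if all
weights are negative.
\item[(b)] If $M|_0$ has weights $\le a$, then so has $M$, and $M_a\simeq M|_{0,a}$.
\item[(c)] Let $B$ be an equivariant locally free $\cO_Y$-algebra of finite rank
such that $B|_0$ has weights $\ge0$. Let $M,M'\in D^b([Y/\Gamma],B)$, where
$M|_0$ has weights $\ge a$ and $M'|_0$ has weights $\le a$. Then
\[
\RHom_{B,\Gamma}(M,M')\simeq\RHom_{B|_{0,0},\Gamma_0}(M|_{0,a},M'|_{0,a}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Hochschild complex $M\otimes\cO(\Gamma_+)^{\otimes\bullet}$ has weights
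$\le0$, and its part of weight $0$ is quasi-isomorphic to $M_0$. The other parts
have no $\Gamma_0$-cohomology, since $\lambda$ is central in $\Gamma_0$.

(b) This is the graded Nakayama lemma.

(c) Restriction defines a map from left to right. If $M=B\otimes M_1$ with
$M_1|_0$ of weights $\ge a$, it is an isomorphism by (a) and (b) applied to
$M_1^\vee\otimes M'$. The bar resolution reduces the general case to this one;
only finitely many of its terms contribute to a given cohomological degree.
\end{proof}

\section{Passage to Clifford modules}

We identify $D^b(Z_k)$ with a category of $A$-modules. Throughout sections 3
and 4 we assume (A) and put $Z=Z_k$. Except in subsection 4.3, $w=N-k$.

\subsection{The functors}

Let $i:Z\to\Gr(k,V)$ be the embedding, $p$ the projection of the Grassmann
bundle, $\pi=pi$, and $\cQ=V/\cU$.

\begin{definition}
Let $\cW\subset D^b(\fF_k,A)$ be the full subcategory of those $M$ for which
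$\overline M$ has weights in $[0,w]^k$.
\end{definition}

By lemma \ref{extreme}, the objects of $\cW$ have polynomial cohomology.

On $Z$ the subbundle $\cU\otimes E$ is totally isotropic, so it generates an
exterior algebra inside $\pi^*A$. Set
\[
\cK=\pi^*A\otimes_{\bigwedge(\cU\otimes E)}\cO_Z .
\]
By the Poincar\'e--Birkhoff--Witt theorem, $\pi^*A$ is locally free over
$\La(\cU\otimes E)$, the module $\cK$ is locally free over
$\cO_Z\otimes\cS_E$, and $\overline{\cK}=\La(\cQ\otimes E)$. Define
\[
\Phi(\mathcal F)=R\pi_*(\cK\otimes\mathcal F),\qquad
\Phi_0(\cG)=Rp_*(\La(\cQ\otimes E)\otimes\cG).
\]
Then
\begin{equation}\label{bar}
\overline{\Phi(\mathcal F)}\simeq\Phi_0(i_*\mathcal F)
\end{equation}
naturally in $\mathcal F$. Since $\cQ$ has rank $w$, the functor $\Phi$ maps
$D^b(Z)$ to $\cW$. By Grothendieck duality its right adjoint is
$\Psi(M)=R\mathcal Hom_{A,\GL(E)}(\cK,\pi^!M)$. By (A) we have
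$\pi^!M=L\pi^*M\otimes\omega_\pi[kw-c]$, where $c$ is the rank of $E^{[2]}$.

To compute $\Psi$, let $M=\bigoplus_dM_d$ be a bounded complex of polynomial
$A$-modules, flat over $S$ and graded by polynomial degree. On $\Gr(k,V)$ form
\[
M^\flat=\bigoplus_{d\ge0}M_d(\cU^\vee)[-d].
\]
Clifford multiplication by the tautological section of $V\otimes\cU^\vee$ is an
operator $\delta$ of degree $1$ on $M^\flat$. Its square is multiplication by
$q|_\cU$, regarded as a section of $\cS_{\cU^\vee}$. So $d_M+\delta$ is a
differential on $M^\flat|_Z$ (with the usual sign rule). The Koszul resolution of
$\cO_Z$ over $\La(\cU\otimes E)$ computes $R\mathcal Hom_A(\cK,\pi^*M)$ as
$M\otimes\Sym(\cU^\vee\otimes E^\vee)$. Hence (P) gives
\[
\Psi(M)\simeq M^\flat|_Z\otimes\omega_\pi[kw-c].
\]
If $M$ is a complex of $\overline A$-modules, then $M^\flat$ is already a
complex on $\Gr(k,V)$, and we put $\Psi_0(M)=M^\flat\otimes\omega_p[kw]$.

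\begin{lemma}\label{compare}
\begin{itemize}
\item[(a)] $\Psi_0\Phi_0\simeq\mathrm{id}$.
\item[(b)] $i_*\Psi(M)\simeq\Psi_0(\overline M)$ for $M\in\cW$. In particular
$\Psi(M)\in D^b(Z)$.
\item[(c)] If $M\in\cW$ and $\Psi(M)=0$, then $M=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The kernel of $\Psi_0\Phi_0$ is
$\La(\cQ\boxtimes\cU^\vee)\otimes\omega_p[kw]$. Its differential is the wedge
product with the section that cuts out the diagonal. So it is the Koszul
resolution of the diagonal.

(b) Choose $M$ as in lemma \ref{adj}(a). Consider
\[
C=\bigoplus_j M^\flat\otimes\La^j\bigl((\cU^\vee)^{[2]}\otimes\cL\bigr)[-j],
\qquad D=d_M+\delta+(q|_\cU\wedge)-h,
\]
where $h$ is the Koszul differential of the $\cS_{\cU^\vee}$-module structure.
It lowers $j$ by $1$ and raises $d$ by $2$. The anticommutator of $q|_\cU\wedge$
and $h$ is multiplication by $q|_\cU$, which equals $\delta^2$. Thus $D^2=0$.

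There are two maps of complexes: the projection to $j=c$ followed by
restriction to $Z$, and the projection to $j=0$ followed by
$M\to\overline M$. Filter the first by $d$. On the associated graded, $\delta$
and $h$ disappear, and the map is a quasi-isomorphism by (A). Filter the second
by $d+2j$. Now $\delta$ and $q|_\cU\wedge$ disappear, and the map is a
quasi-isomorphism because $M$ is flat over $\cS_E$. Both filtrations are finite
in each cohomological degree. So both sides of (b) are isomorphic to
$C\otimes\omega_p[kw]$.

(c) The complex $\overline M^\flat$ is acyclic by (b), and is an iterated
extension of the $\overline M_d(\cU^\vee)[-d]$. By theorem \ref{kap}, each
$\overline M_d$ vanishes after restriction to any point of $S$. Hence
$\overline M=0$, and $M=0$ by Nakayama's lemma.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{equiv}
The functor $\Phi:D^b(Z)\to\cW$ is an equivalence.
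\end{theorem}

\begin{proof}
Let $\eta:\mathcal F\to\Psi\Phi\mathcal F$ be the unit. Then $\Phi(\eta)$ is a
split monomorphism. By \eqref{bar} and lemma \ref{compare}(a), so is $i_*\eta$.
By lemma \ref{compare}(b) its target is isomorphic to
$\Psi_0\Phi_0i_*\mathcal F\simeq i_*\mathcal F$. A retraction of $i_*\eta$
therefore induces surjections between isomorphic coherent cohomology sheaves,
and these are isomorphisms. So $\eta$ is an isomorphism. It follows that $\Psi$
annihilates the cone of the counit $\Phi\Psi M\to M$, and this cone is zero by
lemma \ref{compare}(c).
\end{proof}

\section{Stratification techniques}

We first decompose $\cW$ according to the rank of the auxiliary form $b$. This
yields copies of the categories $\cC(s,w)$. We then lower $w$ one step at a
time, and finally count.

\subsection{A single stratum}

Fix $0\le s\le k$ and put $r=k-s$. Let $j:\fF_{\ge s}\to\fF_k$ be the open
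substack of forms of rank at least $s$. Write $E=R\oplus T$ with $R$ of rank
$r$, and let $P\subset\GL(E)$ be the stabilizer of $R$. The forms of rank $s$
make up the closed substack $[F_T^\circ/P]$ of $\fF_{\ge s}$, with conormal
bundle $R^{[2]}\otimes\cL$.

An $A_T$-module $X$ on $\fN_s\times B\GL(R)$ defines an $A_E$-module on this
substack, on which $V\otimes R$ acts by zero and the unipotent radical of $P$
acts trivially. Let $\iota(X)$ be its direct image on $\fF_{\ge s}$.

Let $Y_s$ be the set of Young diagrams with at most $r$ rows and at most
$w-r-\eps$ columns. For $r=0$ it consists of the empty diagram; for $r>0$ and
$w-r-\eps<0$ it is empty. In all cases it has $\binom{w-\eps}{r}$ elements. Let
$\Delta_\mu$ be the Weyl module of $\GL(R)$ with highest weight $\mu$, and let
$\cW_s$ be the triangulated category generated by the objects
\[
\iota(X\otimes\Delta_\mu),\qquad X\in\cC(s,w),\quad\mu\in Y_s .
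\]
Let $\cW_{\le s}\subset\cW$ consist of the objects supported on forms of rank
at most $s$.

\begin{lemma}\label{stratum}
\begin{itemize}
\item[(a)] $\cW_s$ has a semiorthogonal decomposition into
$\binom{w-\eps}{k-s}$ copies of $\cC(s,w)$.
\item[(b)] $j^*\cW_{\le s}\subset\cW_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\lambda$ act with weight $1$ on $R$ and $0$ on $T$. Suppose that $X$
and $X'$ have pure $\lambda$-weights $d$ and $d'$. The restriction of $\iota(X)$
to the stratum is an extension of the $X\otimes\La^n(R^{[2]}\otimes\cL)[n]$,
which have weight $d+2n$. By adjunction and lemma \ref{weight}(c),
\begin{equation}\label{baric}
\RHom(\iota X,\iota X')=
\begin{cases}0&d>d',\\ \RHom(X,X')&d=d'.\end{cases}
\end{equation}
The Weyl modules of a given degree form an exceptional sequence over
$\mathbb Z$ in any order refining the dominance order \cite{Ja}. This proves (a).

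(b) Let $M\in\cW_{\le s}$. Restrict it to the slice $F_T^\circ\times F_R$ and
push forward to $F_T^\circ$. The slice meets the stratum transversally in
$F_T^\circ\times0$, and all its other points have rank greater than $s$. So the
result is an object $X$ of $D^b(\fN_s\times B\GL(R),A_T)$.

Filter the cohomology sheaves of $j^*M$ by powers of the ideal of the stratum,
and then by $\lambda$-weights. Together with \eqref{baric}, this shows that
$j^*M$ is an iterated extension of objects $\iota(X_d)$, one for each weight
$d$. The slice construction is left inverse to $\iota$, so $X_d$ is the summand
of $X$ of weight $d$.

Let $\lambda'=(1,0,\dots,0,-1)$ be the cocharacter of $\GL(T)$ used in
definition \ref{defC}. The restriction of $M$ to the fixed locus of $\lambda'$
in $F_E$ has $\lambda'$-weights in $[-w,w]$, because this holds along the zero
section. Hence $X$ has hyperbolic weights in $[-w,w]$. In the same way, the
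restriction of $M$ to $F_T\times0$ has $\GL(R)$-weights in $[0,w]^r$. Lemma
\ref{extreme}, applied to $F_R$ over the base $F_T^\circ$, now shows that the
$\GL(R)$-weights of $X$ lie in $[0,w-r-\eps]^r$.

If $\mu$ is a maximal weight of $X_d$, then $\RHom_{\GL(R)}(\Delta_\mu,X_d)$ is
the weight summand $X_\mu$, which lies in $\cC(s,w)$. The cone of
$X_\mu\otimes\Delta_\mu\to X_d$ satisfies the same bounds, does not have the
weight $\mu$, and acquires only weights smaller than $\mu$. Induction gives
$\iota(X_d)\in\cW_s$.
\end{proof}

\subsection{Extension from a stratum}

The next proposition is the main step. A direct image from a stratum is in
general not coherent, but its polynomial part is, and it obeys the required bound.

\begin{proposition}\label{extend}
For $M\in\cW_s$, the complex $\widetilde M=\pol(Rj_*M)$ lies in $\cW_{\le s}$,
and $j^*\widetilde M\to M$ is an isomorphism.
\end{proposition}

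\begin{proof}
We may take $M=\iota(X\otimes\Delta_\mu)$ with $X\in\cC(s,w)$ and $\mu\in Y_s$.
Regard $R$, $T$ and $P$ as attached to $E'$. Then
\[
\widetilde M=R\Gamma\bigl([F_T^\circ/P],\;
X\otimes\Delta_\mu\otimes\Sym(E\otimes E'^\vee)\bigr).
\]
In other words, $\widetilde M$ is the direct image of $X\otimes\Delta_\mu$ under
the map $(b,f)\mapsto f^*b$ from $[F^\circ_T\times\Hom(E,E')/P]$ to $F_E$.

\emph{Step 1: support and restriction.} The form $f^*b$ has rank at most $s$.
Over a form of rank $s$ with radical $R_E$, the map $f$ induces an isometry
$E/R_E\to T$. So over $\fF_{\ge s}$ our map factors through the stratum, with
fibre $[\Hom(R_E,R)/\GL(R)]$. By (P) for $\GL(R)$, the cohomology of
$\Delta_\mu$ on this fibre is $\Delta_\mu(R_E)$. Thus $j^*\widetilde M\simeq M$.

\emph{Step 2: each polynomial degree of $\widetilde M$ is bounded and coherent
over $S$.} Compute the cohomology of the unipotent radical of $P$ by the
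normalized Hochschild complex. Only the part of weight $0$ for the centre of
$\GL(R)$ matters, and this is a finite complex of coherent objects. The
cohomology of a general linear group with coherent coefficients is bounded and
coherent. So it remains to prove that $R\Gamma(\fN_s,-)$ preserves bounded
coherent complexes. These extend to $F_T$ and have finite resolutions there.
It therefore suffices to treat $\cO\otimes G$, with $G$ a representation of
$\GL(T)$ coherent over $S$.

On $\fN_s$, the line bundle $(\det T)^2$ is a pull-back from $S$. So we may
replace $G$ by $G\otimes(\det T)^{-2n}$ with $n\gg0$. Consider a stratum of
degenerate forms in $F_T$, and the cocharacter that scales the radical. The
normal bundle has negative weights, and now so has $G$. By lemma
\ref{weight}(a), the cohomology with supports in this stratum vanishes. Hence
$R\Gamma(\fN_s,\cO\otimes G)=R\Gamma(\GL(T),\cS_T\otimes G)$, and only finitely
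many degrees of $\cS_T$ contribute to the right side.

\emph{Step 3: the restriction of $\widetilde M$ to the zero section has no
weight with first coordinate $a>w$.} Put $v=f(e_1)$ and
$E_1=\langle e_2,\dots,e_k\rangle$. The generators of $\cS_E$ that involve $e_1$
act as the functions
\begin{equation}\label{eqs}
b(v,v)\quad(\text{if }\eps=1),\qquad b(v,f(e_2)),\ \dots,\ b(v,f(e_k)).
\end{equation}
It suffices to show that the Koszul complex of $\widetilde M$ on these
generators is acyclic in $e_1$-weight $a$. Its terms involve the polynomials of
degree $a-n$ in $v$, where $0\le n\le k+\eps$. Since $a>w\ge\eps$, we have
$a-n>-k$, so $\Sym^{a-n}E'^\vee=R\Gamma(\mathbb P(E'),\ell^{\,n-a})$. Here
$\ell\subset E'$ is the tautological line. We must therefore show that
\[
\cG=\ell^{-a}\otimes X\otimes\Delta_\mu\otimes\Sym(E_1\otimes E'^\vee)
\otimes\mathrm{Kosz}
\]
has no cohomology on $[F_T^\circ\times\mathbb P(E')/P]$. Here $\mathrm{Kosz}$ is
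the Koszul complex of \eqref{eqs}; its terms are sums of the $\ell^{\,n}$, up to
powers of $\cL$. We separate $\mathbb P(R)$ from its complement.

The cohomology with supports in $\mathbb P(R)$ is the cohomology of the
stabilizer in $P$ of a line $\ell\subset R$. Let $\lambda$ have weight $1$ on
$\ell$, and $0$ on $T$ and on a complement of $\ell$ in $R$. The normal bundle
$\Hom(\ell,T)$ has rank $s$ and weight $-1$, so passing to local cohomology
lowers weights by at least $s$. The factor $\Sym(E_1\otimes E'^\vee)$ has
weights $\le0$. Hence all weights are at most
\[
-a+(w-r-\eps)+(k+\eps)-s=w-a<0,
\]
and lemma \ref{weight}(a) gives the vanishing.

On the complement, $\ell$ is not in the radical of $b$. There $b(v,v)$ is a
nonzero divisor if $\eps=1$, and the other functions \eqref{eqs} are independent
linear forms on $\Hom(E_1,E')$. So $\cG$ is quasi-isomorphic to
\[
\ell^{-a}\otimes X\otimes\Delta_\mu\otimes\Sym(E_1\otimes(\ell^\perp)^\vee)
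\]
on the locus where $\ell$ is isotropic. This locus is empty for $s\le1$.
Otherwise it is $[Y/\Gamma]$, where $\Gamma\subset P$ stabilizes a fixed flag
$\ell\subset\ell^\perp$, and $Y\subset F_T^\circ$ consists of the forms for which
$\ell^\perp$ is the orthogonal of $\ell$. Take the cocharacter
$(1,0,\dots,0,-1)$ of $\GL(T)$ with weight $1$ on $\ell$ and $-1$ on
$E'/\ell^\perp$. We are then in the situation of subsection 2.3, and $Y_0$ is
the hyperbolic locus. By lemma \ref{weight}(b), $X|_Y$ has weights $\le w$.
The module $\Delta_\mu$ has weight $0$, and the symmetric algebra has weights
$\le0$. Again all weights are at most $w-a<0$, and the cohomology vanishes.

\emph{Step 4.} By step 3 and symmetry, the restriction of $\widetilde M$ to the
zero section has weights in $[0,w]^k$. In particular it lives in finitely many
polynomial degrees, and by step 2 it is bounded and coherent. By the graded
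Nakayama lemma, $\widetilde M$ is bounded and coherent over $\cS_E$.
\end{proof}

\begin{corollary}\label{coarse}
$D^b(Z)$ has a semiorthogonal decomposition consisting of
$\binom{w-\eps}{k-s}$ copies of $\cC(s,w)$ for each $0\le s\le k$.
\end{corollary}

\begin{proof}
By lemma \ref{adj}(b), lemma \ref{stratum}(b) and proposition \ref{extend}, the
functor $M\mapsto\widetilde M$ is a fully faithful right adjoint of
$j^*:\cW_{\le s}\to\cW_s$. The kernel of $j^*$ is $\cW_{\le s-1}$. Hence
$\cW_{\le s}=\langle\cW_s,\cW_{\le s-1}\rangle$. Now use lemma \ref{stratum}(a)
and theorem \ref{equiv}.
\end{proof}

\subsection{Lowering the weight bound}

\begin{proposition}\label{pascal}
Let $s\ge2$, $w\ge1$ and $2w+s>N+1+\eps$. Then there is a semiorthogonal
decomposition
\[
\cC(s,w)=\langle\,\cC(s-2,w),\ \cC(s,w-1)\,\rangle .
\]
\end{proposition}

\begin{proof}
Write $T=\cO^s=\langle e_1\rangle\oplus T'\oplus\langle e_s\rangle$. For
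$X\in\cC(s,w)$, let $\tau(X)$ be the summand of weight $-w$ of its restriction
to the hyperbolic locus. This is an $A_{T'}$-module on $\fN_{s-2}$. It lies in
$\cC(s-2,w)$, because a hyperbolic plane in $T'$ is also one in $T$. By symmetry
of the weights, the kernel of $\tau$ is $\cC(s,w-1)$. So it suffices to find a
right adjoint $\rho$ of $\tau$ with $\tau\rho\simeq\mathrm{id}$.

Let $\mathfrak J\subset\mathbb P(T)$ be the stack of isotropic lines $\ell$ over
$\fN_s$. It is all of $\mathbb P(T)$ if $\eps=-1$. If $\eps=1$ it is a divisor
with conormal bundle $\ell^2\otimes\cL$. Let $g:\mathfrak J\to\fN_s$ be the
projection, and let $h:\mathfrak J\to\fN_{s-2}$ be given by $\ell^\perp/\ell$.
The Clifford algebra $B\subset g^*A_T$ of $V\otimes\ell^\perp$ maps onto
$h^*A_{T'}$. For $X'\in\cC(s-2,w)$ put
\[
\cG=\mathcal Hom_B(g^*A_T,\;h^*X'\otimes\ell^{-w}),\qquad\rho(X')=Rg_*\cG .
\]
As in step 3 above, $\mathfrak J$ has the form $[Y/\Gamma]$ of subsection 2.3,
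with $\ell$ of weight $1$. So adjunction and lemma \ref{weight}(c) give
\[
\RHom(X,\rho X')=\RHom_B(g^*X,h^*X'\otimes\ell^{-w})=\RHom(\tau X,X').
\]

It remains to compute the hyperbolic weights of $\rho(X')$. Up to powers of
$\cL$, the complex $\cG$ is an extension of the
$h^*X'\otimes\La^nV^\vee\otimes\ell^{\,n-w}$ for $0\le n\le N$. View it on
$\mathbb P(T)$ and restrict to the hyperbolic locus, where $e_1$, $T'$, $e_s$
have weights $1$, $0$, $-1$. Stratify by
\[
\mathbb P(T)\supset\mathbb P(T'\oplus\langle e_s\rangle)\supset\{\langle e_s\rangle\}.
\]
The three strata are affine bundles over the fixed loci $\langle e_1\rangle$,
$\mathbb P(T')$ and $\langle e_s\rangle$, with fibre coordinates of positive
weight. By lemma \ref{weight}(b) for the inverse cocharacter, the cohomology
with supports in a stratum has weights at least the least weight of $\cG$ on the
fixed locus plus the sum of the normal weights.
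\begin{itemize}
\item At $\langle e_1\rangle$ the stratum is open and $\ell$ has weight $1$.
The weights are $\ge-w$, and the part of weight $-w$ is naturally $X'$.
\item On $\mathbb P(T')$ the line $\ell$ has weight $0$, the complex $h^*X'$ has
weights $\ge-w$, and the normal weight is $1$. The weights are $\ge-w+1$.
\item At $\langle e_s\rangle$ the line $\ell$ has weight $-1$. Allowing for the
conormal bundle of $\mathfrak J$, the weights of $\cG$ are at least
$w-N-1-\eps$. The normal weights add up to $s$. The total is greater than $-w$
by hypothesis.
\end{itemize}
Thus $\rho(X')\in\cC(s,w)$ and $\tau\rho(X')\simeq X'$.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{main}
Assume {\rm(A)}. Then $D^b(Z_k)$ has an $S$-linear semiorthogonal decomposition
consisting of $e(k-t,\,N-t-1-\eps)$ copies of $\cC_t$ for each $0\le t\le k$,
where $t$ is even if $q$ is alternating.
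\end{theorem}

\begin{proof}
Start from corollary \ref{coarse}, with $w=N-k$. If $\cC(s,w)$ occurs, then
$k-s\le w-\eps$, which is equivalent to $w\ge w_s$. Proposition \ref{pascal}
applies as long as $s\ge2$ and $w>w_s$. Since $w_{s-2}=w_s+1$, the difference
$w-w_s$ drops by one in both of its components. For $s\le1$ the category does
not depend on $w$. So $\cC(s,w)$ decomposes into $\binom{w-w_s}{i}$ copies of
$\cC_{s-2i}$ for each $0\le i\le s/2$.

Fix $t$, and put $j=k-t$, $n=N-t-1-\eps$ and $m=w-w_t$. Then
$m=\lceil n/2\rceil-j$ and $w-\eps=n+1-j$. The multiplicity of $\cC_t$ is
\[
\sum_{i\ge0}\binom{n+1-j}{j-2i}\binom{m+i}{i},
\]
where a binomial coefficient $\binom ab$ is zero unless $0\le b\le a$. For
$m<0$ this sum and $e(j,n)$ both vanish. For $m\ge0$ the sum is the residue at
$0$ of
\[
(1+x)^{n+1-j}(1-x^2)^{-m-1}\frac{dx}{x^{j+1}}
=(1+x)^{\lfloor n/2\rfloor}(1-x)^{-m-1}\frac{dx}{x^{j+1}} .
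\]
The substitution $x=y/(1+y)$ turns this into
$(1+2y)^{\lfloor n/2\rfloor}(1+y)^{n-2\lfloor n/2\rfloor}\,dy/y^{j+1}$, whose
residue is $e(j,n)$. All functors used commute with tensoring by objects of
$D^b(S)$.
\end{proof}

\begin{remark}
Section 3 remains valid, with the same proofs, when $\cL$ is a vector bundle.
It then describes schemes of linear spaces on intersections of quadrics. I have
not been able to extend section 4 to that case.
\end{remark}

\section{The components}

We now make the categories $\cC_t$ more concrete, first over any base and then
over $\mathbb C$. The last subsection returns to Catanese's conjecture.

\subsection{Arbitrary characteristic}

By the rank of $q$ we mean the rank of its bilinear form.

\begin{proposition}\label{first}
\begin{itemize}
\item[(a)] $\cC_0=D^b(S)$.
\item[(b)] If $q$ is quadratic and vanishes on no fibre, then
$\cC_1\simeq D^b(S,\mathcal Cl_0)$, where $\mathcal Cl_0$ is the even Clifford
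algebra of $q$.
\item[(c)] For $t\ge2$, the objects of $\cC_t$ are supported over the locus
where $q$ has rank at most $2w_t$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) is clear. In (b) we are dealing with graded modules over a
$\mathbb Z$-graded algebra whose part of degree $0$ is $\mathcal Cl_0$. Locally
there is a vector $v$ with $q(v)$ invertible, and it is a unit of degree $1$.
So taking degree $0$ is an equivalence.

For (c), take a geometric point of the hyperbolic locus at which $q$ has rank
$n$. The Clifford algebra of $V\otimes\langle e_1,e_t\rangle$ then contains the
graded endomorphism algebra of an exterior algebra on $n$ generators of weight
$1$. So a nonzero graded module has two weights that differ by $n$. If $n>2w_t$,
the objects of $\cC_t$ therefore vanish at this point. Every nondegenerate form
of rank $t\ge2$ has an isotropic line, and so has a point of the hyperbolic
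locus in its orbit closure. As supports are closed, (c) follows.
\end{proof}

Let $q$ be alternating and $t\ge2$ even, and suppose that $q$ has rank at least
$2w_t$ everywhere. Locally $(V,q)$ is the orthogonal sum of a symplectic bundle
$V_0$ of rank $2w_t$ and a bundle $(V_1,q_1)$ of rank $t$ or $t+1$. The equations
$q_1=0$ define the Pfaffian subscheme $D_t\subset S$.

\begin{proposition}\label{deep}
If moreover the sections $q_1$ are regular, then $\cC_t\simeq D^b(D_t)$.
\end{proposition}

\begin{proof}
Here $\fN_t$ is the classifying stack of the symplectic group of
$T=(\cO\oplus\cL^{-1})^{t/2}$. In particular the condition defining $\cC_t$ is a
condition on the cohomology sheaves. On $D_t$, the quotient $V'$ of $V$ by its
radical is symplectic of rank $2w_t$. The Clifford algebra of $V'\otimes T$ is
the endomorphism algebra of $\Sigma=\La(V'\otimes\cO^{t/2})$. As
$\mathrm{Sp}(T)$ is simply connected, its action lifts uniquely to $\Sigma$,
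with extreme hyperbolic weights $\pm w_t$. So
$\mathcal F\mapsto\mathcal F\otimes\Sigma$ is a $t$-exact functor
$D^b(D_t)\to\cC_t$, and we may check locally that it is an equivalence.

Locally, tensoring with the spinor module of $V_0\otimes T$ is a Morita
equivalence from the category $\cC(t,0)$ of $V_1$ to $\cC_t$. Apply corollary
\ref{coarse} to $V_1$, with $k$ equal to its rank. Then $Z=D_t$ and $w=0$, and
the only component is one copy of $\cC(t,0)$. Since $\cK=\cO_Z\otimes\cS_E$ in
this case, the equivalence so obtained is our functor.
\end{proof}

\begin{corollary}\label{pfaff}
Let $S$ be connected, $N=2n$ and $2\le k\le n$. Let $q$ be alternating,
generically nondegenerate and everywhere of corank at most $2$, with Pfaffian
divisor $D\subset S$. Then $D^b(Z_k)$ has a semiorthogonal decomposition into
$2^k\binom nk$ copies of $D^b(S)$ and $2^{k-2}\binom{n-1}{k-2}$ copies of $D^b(D)$.
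\end{corollary}

\begin{proof}
Over a field, the pairs of a form and an isotropic $k$-plane make up a vector
bundle over the Grassmannian, of the expected dimension. The forms of corank $2$
are an orbit of codimension $1$. So the fibres of $Z_k$ over the divisor $D$
exceed the expected dimension by at most $1$, and (A) holds. Now combine theorem
\ref{main} with propositions \ref{first} and \ref{deep}.
\end{proof}

\subsection{Algebras of covariants}

Let $S$ be a smooth complex variety and $\cL=\cO_S$. Assume that each locus on
which $q$ has a given rank is empty or has the same codimension as in the
affine space $\mathbb A$ of all forms on $\mathbb C^N$. By a dimension count,
the classifying map $S\to[\mathbb A/\GL_N]$ is then flat. In particular (A)
holds for every $k$.

Fix $2\le t\le N$, even if $\eps=-1$, and put $w=w_t$. Give $\mathbb C^t$ and
$W=\mathbb C^{2w}$ nondegenerate forms of the same type as $q$. Let $(H,H')$ be
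$(\mathrm O_t,\mathrm{Spin}(W))$ resp.\ $(\mathrm{Sp}_t,\mathrm{Sp}(W))$, so
that $\fN_t=S\times BH$. Skew Howe duality \cite[\S3.8]{Ho} says that the
spinor module of $W\otimes\mathbb C^t$ decomposes as
\[
\Sigma=\bigoplus_{\sigma\in\Omega}\sigma\otimes\sigma^\sharp .
\]
Here $\Omega$ is the set of irreducible representations of $H$ whose weights
have coordinates in $[-w,w]$, and the $\sigma^\sharp$ are pairwise
nonisomorphic irreducible representations of $H'$. Define the coherent
$\cO_S$-algebra
\[
\cB_t=\Bigl(\Sym(V\otimes W)\otimes\operatorname{End}
\bigl(\textstyle\bigoplus_{\sigma\in\Omega}\sigma^\sharp\bigr)\Bigr)^{H'} .
\]
The following is a form of Hori's duality, which Rennemo and Segal \cite{RS}
proved for symplectic groups and odd $N$ in the language of matrix
factorizations. The transposition argument in the proof is of the kind used in
\cite{SSW}.

\begin{theorem}\label{covariants}
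Under these assumptions, $\cC_t\simeq D^b(S,\cB_t)$.
\end{theorem}

\begin{proof}
A linear map $V\to W$ lets $V\otimes\mathbb C^t$ act on $\Sigma$. This makes
\[
M_\sigma=\bigl(\Sym(V\otimes W)\otimes\Hom(\sigma^\sharp,\Sigma)\bigr)^{H'}
\]
an $H$-equivariant module over the Clifford algebra of the universal form on
$V$. Both $M_\sigma$ and the invariants defining $\cB_t$ are finite over
$\Sym(V^{[2]})$, and we regard them as sheaves on $S$ by restricting them along
the section $q$.

First let $V=\mathbb C^N$ and work over $\mathbb A$. There $A$ is the enveloping
algebra of the Lie superalgebra $\mathfrak u$ with odd part
$V\otimes\mathbb C^t$ and even part $V^{[2]}$. We claim that the only
constituent of $H_\bullet(\mathfrak u,M_\sigma)$ belonging to $\Omega$ is the
copy of $\sigma$ in polynomial degree $0$.

The Chevalley--Eilenberg complex consists of polynomial functors of $V$. So we
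may evaluate it on a purely odd space $D$ of large dimension $d$, which
transposes all Young diagrams. Then $\mathfrak u$ becomes the nilradical of the
stabilizer of $D$ in the orthogonal resp.\ symplectic Lie algebra of
$D^\vee\oplus\mathbb C^t\oplus D$. Moreover $\Sym(V\otimes W)\otimes\Sigma$
becomes $\La(D\otimes W)\otimes\Sigma$, the spinor module of
$W\otimes\mathbb C^{t+2d}$. By skew Howe duality for this larger space,
$M_\sigma$ becomes an irreducible representation of $\mathrm O_{t+2d}$ resp.\
$\mathrm{Sp}_{t+2d}$. Its highest weights are $(w,\dots,w,\chi)$, with $\chi$ a
highest weight of $\sigma$.

Suppose that $\Sigma^\nu D\otimes\tau$ occurs in the homology, with
$\tau\in\Omega$ of highest weight $\chi'$. By Kostant's theorem \cite{Ko},
\[
(w-\nu_d,\dots,w-\nu_1,\chi')+\varrho
\]
is a signed permutation of some $(w,\dots,w,\chi)+\varrho$, where $\varrho$ is
the half sum of the positive roots. Put $c=w+(t-1-\eps)/2$. The second vector
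begins with $c+d,\dots,c+1$. In both vectors, the entries after the first $d$
have absolute value at most $c$. Hence the $d$-th entry $c+1-\nu_1$ of the first
vector has absolute value at least $c+1$. So either $\nu=0$ or
\[
\nu_1\ge2c+2=2w_t+t+1-\eps\ge N+1 .
\]
In the second case the transposed Schur functor vanishes on $\mathbb C^N$. This
proves the claim.

Consequently, in the minimal graded free resolution of $M_\sigma$ over $A$, the
only generators belonging to $\Omega$ are that copy of $\sigma$. The resolution
is $\GL_N$-equivariant, and it remains exact on $S$ by flatness. Hence
\begin{equation}\label{proj}
R\mathcal Hom_{A,H}(M_\sigma,X)\simeq\Hom_H(\sigma,X)\qquad\text{for }X\in\cC_t .
\end{equation}
Let $M=\bigoplus_\sigma M_\sigma$. As a right $\cB_t$-module,
$M=\bigoplus_\sigma\sigma\otimes e_\sigma\cB_t$, where $e_\sigma$ is the
projection onto $\sigma^\sharp$. So $M\otimes_{\cB_t}-$ is exact and maps
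$D^b(S,\cB_t)$ to $\cC_t$. By \eqref{proj}, the unit of its adjunction with
$R\mathcal Hom_{A,H}(M,-)$ is an isomorphism, and the right adjoint annihilates
no nonzero object of $\cC_t$. So it is an equivalence.
\end{proof}

\subsection{Isotropic $2$-planes in a symplectic space}

A \emph{block} is a set of mutually orthogonal exceptional objects. The
argument for the next lemma is that of Bondal and Polishchuk \cite{BP}.

\begin{lemma}\label{blocks}
Suppose that a complete exceptional sequence of sheaves on a smooth complex
projective variety of dimension $d$ consists of $d+1$ blocks. Then it is strong,
and mutations of its blocks are again sheaves up to shift.
\end{lemma}

\begin{proof}
Let $\mathcal E$ belong to the last block. Let $\mathcal E^{(i)}$ be obtained
from it by taking cones of the evaluation maps from the $i$ preceding blocks in
turn. Then $\mathcal E^{(i)}\in D^{\ge-i}$. By Serre duality,
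$\mathcal E^{(d)}=\mathcal E\otimes\omega[d]$. Mutating back to the right gives
$\mathcal E^{(i)}\in D^{\le-i}$. So $\mathcal E^{(i)}[-i]$ is a sheaf. Moving
the last block to the front with a twist by $\omega$ preserves the hypothesis.
Hence all left and right mutations of blocks are shifted sheaves.

Now let $\mathcal F_i$ and $\mathcal F_j$, $i<j$, be sheaves of the dual
sequence that come from the blocks with numbers $i$ and $j$. The bar
construction on the $\RHom$-algebra of the given sequence computes
$\RHom(\mathcal F_j[j],\mathcal F_i[i])$. That algebra lies in degrees $\ge0$,
so this complex lies in degrees $\le j-i$. Thus
$\RHom(\mathcal F_j,\mathcal F_i)$ lies in degrees $\le0$, and the dual sequence
is strong. Finally, the given sequence is itself dual to one that satisfies the
hypothesis.
\end{proof}

Complete exceptional sequences on the following varieties were first found by
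Kuznetsov \cite{Ku2}. What we add is the grading.

\begin{theorem}\label{lines}
Let $Z$ be the Grassmannian of isotropic $2$-planes in a complex symplectic
space of dimension $2n\ge4$. There is a complete strong exceptional sequence of
homogeneous vector bundles $\mathcal E_X$, indexed by the Schubert varieties
$X\subset Z$, such that $\Hom(\mathcal E_X,\mathcal E_{X'})=0$ unless $X=X'$ or
$\dim X>\dim X'$.
\end{theorem}

\begin{proof}
Apply corollary \ref{coarse} with $k=2$ and $w=2n-2$. The stratum $s=0$
contributes, up to shift, the bundles $\Sigma^\mu\cU^\vee\otimes\omega_Z$ with
$2n-3\ge\mu_1\ge\mu_2\ge0$. By \eqref{baric} they form $4n-5$ blocks, according
to $|\mu|$.

For $s=2$, the algebra $A$ is the endomorphism algebra of a spinor module
$\Sigma$ with extreme weights $\pm n$. So $\cC(2,w)$ is generated by the single
block of the $\Sigma\otimes\Sym^a\mathbb C^2$, $0\le a\le n-2$. By lemma
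\ref{adj}(b), the corresponding objects on $Z$ are, up to shift and twist, the
vector bundles $\mathcal Hom_{A,\mathrm{Sp}_2}(\cK|_{\fN_2},\Sigma\otimes\Sym^a\mathbb C^2)$.

We have $4n-4=\dim Z+1$ blocks of sheaves. By lemma \ref{blocks} we may mutate
the additional block into the middle and obtain a strong sequence of sheaves.
These are homogeneous bundles by \cite[prop.~2.1.4]{Boe}. The sizes of the blocks
are now symmetric and begin with $\lfloor j/2\rfloor+1$ for $0\le j\le 2n-3$.
These are the even Betti numbers of $Z$, as $Z$ is a hyperplane section of
$\Gr(2,2n)$. Label each block by the Schubert varieties of the corresponding
codimension.
\end{proof}

\end{document}
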